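\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,amsfonts}
\usepackage{hyperref}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\Sm}{\mathsf{S}}
\newcommand{\WF}{Q^{\mathrm{WF}}}
\newcommand{\WVP}{\mathrm{WVP}}
\newcommand{\ZFC}{\mathrm{ZFC}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\crit}{\mathrm{crit}}
\newcommand{\cof}{\mathrm{cof}}
\newcommand{\ran}{\mathrm{ran}}
\newcommand{\rank}{\mathrm{rank}}
\newcommand{\comp}{\mathrm{comp}}
\newcommand{\gap}{\mathrm{gap}}
\newcommand{\ULST}{\mathrm{ULST}}

\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}
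\newtheorem{claim}[definition]{Claim}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{question}[definition]{Question}
\newtheorem{fact}[definition]{Fact}

\begin{document}

\title{Model-theoretic characterizations of $\Pi_n$-strong cardinals without Henkin models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We characterize $\Pi_n$-strong cardinals and weak Vopěnka's Principle by classical properties of set-sized logics with their standard semantics. This removes the Henkin models, and all side conditions on them, from a theorem of Boney and Osinski. We isolate a fragment of sort logic whose first chain compactness cardinal and whose upward Löwenheim-Skolem-Tarski number are both the first $\Pi_n$-strong cardinal, and we determine all filters along which it is compact. The same cardinal is the least $\kappa$ such that every theory of the full sort logic $\bL^{s,n}$ with models of all infinite sizes below $\kappa$ has models of all infinite sizes. We also characterize every $\Pi_n$-strong cardinal using only finitary logic. Finally, we show that, under a mild closure assumption on the logic, chain compactness cannot be replaced by the existence of a compactness number.
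\end{abstract}

\tableofcontents

\section{Introduction}

Vopěnka's Principle and the large cardinals that approximate it can be described in the most familiar terms of model theory. Magidor \cite{Mag71} showed that the compactness number of second-order logic $\bL^2$ is the first extendible cardinal, and Makowsky \cite{Mak85} showed that Vopěnka's Principle holds exactly if every logic has a compactness number. In between, the first $C^{(n)}$-extendible cardinal is the compactness number of the sort logic $\bL^{s,n}$ (cf.\ \cite{Bon20}), and also its upward Löwenheim-Skolem-Tarski (ULST) number (cf.\ \cite{BO25,GO25}).

Weak Vopěnka's Principle is approximated in the same way by the $\Pi_n$-strong cardinals (cf.\ \cite{Wil22,BW23}), but its known model-theoretic descriptions all leave the classical setting. Building on \cite{Bon20,BDGM24}, Boney and Osinski \cite{BO25} characterized $\Pi_n$-strong cardinals by a form of chain compactness for $\bL^{s,n}_{\kappa,\omega}$. Its conclusion provides only a \emph{Henkin model}, that is, a structure which some transitive set believes to be a model. The large cardinal strength comes from additional demands on the fullness and correctness of this transitive set. The recent study of strong cardinals in \cite{DKO26} uses a property of the same kind. Holy, Lücke, and Müller \cite{HLM24} obtain actual models, but assume satisfiability in outer models of set theory. Osinski and Wilson \cite{OW26} use downward Löwenheim-Skolem properties of logics with a proper class of sentences.

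We will show that ordinary chain compactness of a set-sized logic suffices. To each logic $\cL$ we attach its \emph{small-set version} $\Sm(\cL)$. It extends the well-foundedness logic $\bL(\WF)$ by positive occurrences of statements of the form ``if the definable set $Y$ is smaller than the definable set $Z$, then $Y$ satisfies the $\cL$-sentence $\varphi$''. For every $n\geq 1$, the first $\Pi_n$-strong cardinal turns out to be the least $\kappa$ such that every increasing union of $\kappa$ satisfiable $\Sm(\bL^{s,n})$-theories is satisfiable. In particular, the first strong cardinal is the first chain compactness cardinal of a fragment of $\bL^2$. Infinitary versions characterize all $\Pi_n$-strong cardinals. Both results follow from a description of all filters along which these logics are compact (cf.\ Section \ref{sec:chain}).

Henkin models can also be avoided for full sort logic, if one keeps track of the sizes of models. We will show that the first $\Pi_n$-strong cardinal is the least $\kappa$ such that every $\bL^{s,n}$-theory with models of all infinite sizes below $\kappa$ has models of all infinite sizes. A two-cardinal version characterizes every $\Pi_n$-strong cardinal without infinitary connectives (cf.\ Section \ref{sec:transfer}). Further, the first $\Pi_n$-strong cardinal is the ULST number of $\Sm(\bL^{s,n})$. Together, these results give three new characterizations of weak Vopěnka's Principle (cf.\ Section \ref{sec:ULST}).

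One would most like to have an exact analogue of Makowsky's theorem, with compactness numbers in place of chain compactness. We will show that this is not available: weak Vopěnka's Principle is consistent with the statement that no logic with a mild closure property has an uncountable compactness number. The small-set logics are not closed under negation, and we will see that adding negation raises their strength to $C^{(n)}$-extendibility (cf.\ Section \ref{sec:comp}).

\section{Preliminaries}

We work in $\ZFC$. Statements about all logics or about all levels $n$ are schemas, and we always assume $n\geq 1$. When we say that two cardinals are equal, we also mean that one exists if the other does.

\subsection{Abstract model theory}\label{sec:AMT}

A \emph{logic} $\cL$ is understood as in \cite[Definition 2.1]{BDGM24}. Thus it definably assigns a set $\cL[\tau]$ of sentences to each language $\tau$, its satisfaction relation is definable and respects isomorphisms, reducts, and renamings, and some cardinal bounds the number of symbols occurring in a sentence. Closure under negation is not part of the definition. Theories and languages may have any size. We write $A$ for the universe of a structure $\cA$. If $f$ renames $\sigma$ to a sublanguage of $\tau$ and $\cA$ is a $\tau$-structure, then $\cA^f$ is the $\sigma$-structure on $A$ which interprets $R$ as $f(R)^{\cA}$.

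For an infinite cardinal $\kappa$, the logic $\cL$ is \emph{$\kappa$-chain compact} if every increasing union $\bigcup_{\alpha<\kappa}T_\alpha$ of satisfiable $\cL$-theories is satisfiable. The \emph{compactness number} $\comp(\cL)$ is the least $\kappa$ such that an $\cL$-theory is satisfiable whenever it is ${<}\kappa$-satisfiable, i.e., whenever all its subsets of size less than $\kappa$ are satisfiable.

Both notions are instances of the following one. For a proper filter $F$ over $I$, call $\cL$ \emph{$F$-compact} if for every family $(\cA_i\colon i\in I)$ of $\tau$-structures, the \emph{limit theory}
\[
\{\varphi\in\cL[\tau]\colon \{i\in I\colon \cA_i\models\varphi\}\in F\}
\]
has a model. For ultrafilters, this notion goes back to Makowsky and Shelah \cite{MS83} (cf.\ also \cite{Cai99}).

\begin{lemma}\label{lem:filters}
Let $\kappa$ be an infinite cardinal.
\begin{enumerate}
\item[(i)] $\cL$ is $\kappa$-chain compact iff it is $F$-compact for the filter $F$ of co-bounded subsets of $\kappa$.
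\item[(ii)] $\comp(\cL)\leq\kappa$ iff for every set $X$ of size at least $\kappa$, $\cL$ is $F$-compact for the filter $F$ over $\cP_\kappa X$ generated by the sets $\{s\colon x\in s\}$ for $x\in X$.
\end{enumerate}
\end{lemma}
\begin{proof}
In (i), the limit theory is the increasing union of the satisfiable theories $\{\varphi\colon \cA_\beta\models\varphi\text{ for all }\beta\geq\alpha\}$. Conversely, if the $T_\alpha$ increase and $\cA_\alpha\models T_\alpha$, then the limit theory contains $\bigcup_{\alpha<\kappa} T_\alpha$.

In (ii), for each $\varphi$ in the limit theory there is a finite $t_\varphi\subseteq X$ such that $\cA_s\models\varphi$ for all $s\supseteq t_\varphi$. So this theory is ${<}\kappa$-satisfiable. Conversely, if $X$ is a ${<}\kappa$-satisfiable theory and $\cA_s\models s$ for $s\in\cP_\kappa X$, then the limit theory contains $X$.
\end{proof}

The formula $\WF xy\,\varphi(x,y)$ says that $\varphi$ defines a well-founded relation. For an infinite cardinal $\delta$, the logic $\bL_{\delta,\omega}(\WF)$ extends first-order logic by this quantifier and by conjunctions and disjunctions of fewer than $\delta$ formulas in finitely many free variables. We let $\Phi^*$ be the variant of Magidor's second-order sentence whose models are the copies of the structures $(V_\alpha,\in)$ with $\alpha>0$.

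The class $C^{(n)}$ consists of the ordinals $\alpha$ with $V_\alpha\prec_{\Sigma_n}V$. It is a $\Pi_n$-definable club class, and $C^{(1)}$ is the class of $\beth$-fixed points (cf.\ \cite{Bag12}). In particular, $|V_\lambda|=\aleph_\lambda=\lambda$ for $\lambda\in C^{(n)}$. Väänänen's sort logic $\bL^{s,n}$ extends $\bL^2$ by $n$ alternations of quantifiers over new domains (cf.\ \cite{Vaa14}). We index it as in \cite{BO25,OW26}.

\begin{fact}[cf.\ {\cite[Corollaries 1.2.17 and 1.2.21]{Osi24}}]\label{fact:sort}\
\begin{enumerate}
\item[(i)] There is a sentence $\Phi^{(n)}\in\bL^{s,n}$ whose models are the copies of the structures $(V_\alpha,\in)$ with $\alpha\in C^{(n)}$.
\item[(ii)] If $\alpha\in C^{(n)}$, $\varphi\in\bL^{s,n}$, and $\cA,\varphi\in V_\alpha$, then $\cA\models\varphi$ iff $V_\alpha\models$ ``$\cA\models\varphi$''.
\end{enumerate}
\end{fact}

Apart from this, we only use that $\bL^{s,n}$ contains the sentences built from second-order formulas and relativizations of $\Phi^{(n)}$ by first-order connectives and quantifiers, as in the proof of \cite[Theorem 3.4]{BO25}. For $n=1$, second-order logic has all these properties. \emph{So each of our results about $\bL^{s,1}$ also holds for $\bL^2$.}

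\begin{definition}\label{def:bounded}
A logic $\cL$ is \emph{$(n,\kappa)$-bounded} if for every $\varphi\in\cL[\tau]$ there are a language $\sigma\in V_\kappa$, a renaming $f$ of $\sigma$ to a sublanguage of $\tau$, and an isomorphism-closed class $K$ of $\sigma$-structures, $\Pi_{n+1}$-definable from parameters in $V_\kappa$, such that for all $\tau$-structures $\cA$ we have $\cA\models\varphi$ iff $\cA^f\in K$.
\end{definition}

\begin{lemma}\label{lem:bounded}
The logic $\bL^{s,n}$ is $(n,\omega)$-bounded. Every logic is $(n,\kappa)$-bounded for some $n$ and $\kappa$.
\end{lemma}
\begin{proof}
Up to renaming, a sentence $\varphi$ of $\bL^{s,n}$ lies in $V_\omega$. By Fact \ref{fact:sort}, $\cA\models\varphi$ iff this is true in every $V_\alpha$ with $\alpha\in C^{(n)}$ and $\cA\in V_\alpha$, which is a $\Pi_{n+1}$ condition. For an arbitrary logic, the bound on occurrences gives a set of pairs $(\sigma,\varphi)$ from which all sentences arise by renaming. Let $V_\kappa$ contain this set and the parameters defining the satisfaction relation, and choose $n$ such that this definition is $\Pi_{n+1}$.
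\end{proof}

\subsection{Large cardinals}\label{sec:LCs}

Targets of elementary embeddings $j:V\to M$ are transitive. Following \cite{BW23}, $\kappa$ is \emph{$\gamma$-$\Pi_n$-strong} if for each class $A$ which is $\Pi_n$-definable without parameters there is a $j:V\to M$ with $\crit(j)=\kappa$, $j(\kappa)>\gamma$, $V_\gamma\subseteq M$, and $A\cap V_\gamma\subseteq A^M$. It is \emph{$\Pi_n$-strong} if this holds for all $\gamma$. For $n=1$ one obtains the strong cardinals.

\emph{Weak Vopěnka's Principle} (WVP), introduced in \cite{ART88}, says that the opposite of the category of ordinals has no full embedding into the category of graphs. Its restriction to $\Pi_n$-definable classes is denoted by $\WVP(\Pi_n)$.

\begin{fact}[Bagaria \& Wilson \cite{BW23}]\label{fact:BW}
$\WVP(\Pi_n)$ holds iff there is a $\Pi_n$-strong cardinal. Moreover, the following schemas are equivalent:
\begin{enumerate}
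\item[(1)] $\WVP$.
\item[(2)] For each $n$, a $\Pi_n$-strong cardinal exists.
\item[(3)] For each $n$, the $\Pi_n$-strong cardinals form a proper class.
\end{enumerate}
\end{fact}

We write $j^m$ for the $m$-fold composition of $j$.

\begin{fact}[Kunen, cf.\ {\cite[Section 23]{Kan03}}]\label{fact:Kunen}
If $j:V\to M$ has critical point $\kappa$ and $\theta=\sup_{m<\omega}j^m(\kappa)$, then $\cP(\theta)\not\subseteq M$.
\end{fact}

A cardinal $\kappa$ is \emph{$C^{(n)}$-extendible} iff for each $\alpha\in C^{(n)}$ above $\kappa$ it is the critical point of an elementary embedding $V_\alpha\to V_\beta$ with $\beta\in C^{(n)}$ (cf.\ \cite{GH19} and \cite[Section 2.2]{BO25}). For $\eta\leq\kappa$, the cardinal $\kappa$ is \emph{$\eta$-strongly compact} iff every $\cP_\kappa X$ carries a fine $\eta$-complete ultrafilter (cf.\ \cite{BM14}).

\section{Chain compactness and $\Pi_n$-strong cardinals}\label{sec:chain}

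A \emph{Henkin model} of a theory $T$ is a pair $(M,\cA)$, where $M$ is a transitive set which believes that $\cA$ satisfies each sentence of a renamed copy of $T$. Our starting point is the following result, in which $\ZFC_n^*$ is a fixed finite fragment of $\ZFC$.

\begin{fact}[Boney \& Osinski {\cite[Theorem 3.4]{BO25}}]\label{fact:BO}
Let $n\geq 2$. A cardinal $\kappa$ is $\Pi_n$-strong iff the following holds. Whenever $\lambda\in C^{(n)}$ and $T=\bigcup_{\alpha<\kappa}T_\alpha$ is an increasing union of $\bL^{s,n}_{\kappa,\omega}$-theories with models of size at least $\kappa$, there is a Henkin model $(M,\cA)$ of $T$ such that $M\models\ZFC_n^*$, $|A|\geq\lambda$, $V_\lambda\subseteq M$, and $M$ is correct about $\Sigma_n$ statements with parameters in $V_\lambda$.
\end{fact}

Henkin models appear because the target of a $\lambda$-strong embedding is only reliable below $\lambda$, while the model it produces has, in its own opinion, size greater than $\lambda$. Our main observation is that the embedding can be chosen so that the \emph{actual} size of this model is at most $\lambda$. Every definable subset which is actually smaller than the model then lies in the reliable region. The following logic exploits this.

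\begin{definition}\label{def:small}
Let $\cL$ be a logic and $\delta$ an infinite cardinal. Call the formulas of $\bL_{\delta,\omega}(\WF)$ \emph{basic}. A \emph{small-set atom} with free variables $\bar z$ is given by a sentence $\varphi\in\cL[\sigma]$ in a relational language $\sigma$, together with basic formulas $\psi(x,\bar z)$, $\chi(x,\bar z)$, and $\theta_R(\bar x,\bar z)$ for $R\in\sigma$. Suppressing the $\theta_R$, we write it as
\[
|\psi|<|\chi|\Rightarrow\varphi^{\psi}.
\]
Given a structure $\cA$ and a tuple $\bar a$ from $A$, let $Y$ and $Z$ be the sets defined by $\psi(x,\bar a)$ and $\chi(x,\bar a)$. The atom is true of $\bar a$ iff the following holds:
\begin{quote}
If $0<|Y|<|Z|$, then the $\sigma$-structure on $Y$ defined by the formulas $\theta_R(\bar x,\bar a)$ is a model of $\varphi$.
\end{quote}
The logic $\Sm_\delta(\cL)$ is the closure of the basic formulas and the small-set atoms under first-order quantifiers, and under conjunctions and disjunctions of fewer than $\delta$ formulas in finitely many free variables. The \emph{small-set version} of $\cL$ is $\Sm(\cL)=\Sm_\omega(\cL)$.
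\end{definition}

To keep the logic set-sized, we take the pairs $(\sigma,\varphi)$ from a fixed set of representatives up to renaming and unused symbols. Note that $\Sm(\bL^2)$ is a fragment of $\bL^2$, and that $\Sm(\bL^{s,n})$ is a finitary fragment of sort logic. Cardinalities and the truth of $\varphi$ are evaluated in $V$. Small-set atoms may not be negated. The idea of restricting negation in order to reach strong cardinals appears in the work of Wilson \cite{Wil24} and of Osinski and Wilson \cite{OW26}, where it is applied to class-sized connectives and quantifiers.

\begin{theorem}\label{thm:chain}
The following are equivalent for every infinite cardinal $\kappa$ and $n\geq 1$:
\begin{enumerate}
\item[(1)] $\kappa$ is $\Pi_n$-strong.
\item[(2)] $\Sm_\kappa(\bL^{s,n})$ is $\kappa$-chain compact.
\end{enumerate}
Moreover, the smallest $\Pi_n$-strong cardinal is the smallest $\kappa$ such that $\Sm(\bL^{s,n})$ is $\kappa$-chain compact.
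\end{theorem}

We will derive this from a result about arbitrary filters.

\begin{theorem}\label{thm:filter}
Let $\delta$ be an infinite cardinal and $F$ a proper filter with $\bigcap F=\emptyset$. The following are equivalent:
\begin{enumerate}
\item[(1)] For some $\Pi_n$-strong $\kappa\geq\delta$, the filter $F$ extends to a $\kappa$-complete ultrafilter.
\item[(2)] $\Sm_\delta(\bL^{s,n})$ is $F$-compact.
\end{enumerate}
\end{theorem}

If $\bigcap F\neq\emptyset$, then every logic is $F$-compact, so no case is left out. We begin with the embeddings needed for the forward direction. For $\kappa<\lambda\in C^{(n+1)}$, call $j:V\to M$ \emph{$(\kappa,\lambda)$-tight} if
\[
\crit(j)=\kappa,\qquad j(\kappa)>\lambda,\qquad V_\lambda\subseteq M,\qquad M\models\lambda\in C^{(n)},
\]
and, in $V$, we have $|j(X)|\leq\lambda$ for all $X\in V_\lambda$.

\begin{lemma}\label{lem:tight}
Let $\kappa$ be $\Pi_n$-strong and $\kappa<\lambda\in C^{(n+1)}$. Then there is a $(\kappa,\lambda)$-tight embedding $j$. If $U$ is a $\kappa$-complete ultrafilter over some $I\in V_\lambda$, we may also arrange that $U=\{Y\subseteq I\colon d\in j(Y)\}$ for some $d\in j(I)$.
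\end{lemma}
\begin{proof}
As $C^{(n)}$ is $\Pi_n$-definable and $\kappa$ is $(\lambda+1)$-$\Pi_n$-strong, there is an $i:V\to N$ with $\crit(i)=\kappa$, $i(\kappa)>\lambda$, $V_\lambda\subseteq N$, and $N\models\lambda\in C^{(n)}$. Let
\[
H=\{i(f)(a,\lambda)\colon f:V_\kappa\times\kappa\to V\text{ and }a\in V_\lambda\}.
\]
Since $V_\lambda$ is closed under pairs, the Tarski-Vaught test gives $H\prec N$. The class $H$ includes $\ran(i)$ and $V_\lambda\cup\{\lambda\}$, and its transitive collapse $\pi:H\to M_0$ fixes the latter set pointwise. So $j_0=\pi\circ i$ has the four displayed properties. For $X\in V_\lambda$, each member of $i(X)\cap H$ is represented by a function $f$ into $X$. Hence $|j_0(X)|\leq|X|^\kappa\cdot|V_\lambda|\leq\lambda$, and $j_0$ is tight.

Given $U$, let $k:M_0\to M$ be the ultrapower by $j_0(U)$, formed in $M_0$. Put $j=k\circ j_0$ and $d=[\id]$. Then $d\in j(Y)$ iff $j_0(Y)\in j_0(U)$ iff $Y\in U$. In $M_0$, the ultrafilter $j_0(U)$ is $j_0(\kappa)$-complete, so $k$ fixes all sets of rank less than $j_0(\kappa)$. Therefore $j$ inherits the four displayed properties. Finally, the members of $j(X)$ are represented by members of $j_0(X^I)$. So $|j(X)|\leq|j_0(X^I)|\leq\lambda$ for $X\in V_\lambda$.
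\end{proof}

An embedding $j$ renames a language $\tau$ to a sublanguage of $j(\tau)$. So each $j(\tau)$-structure $\cB$ gives a $\tau$-structure $\cB^j$. Inside the target of $j$, satisfaction of $j(\varphi)$ refers to the image under $j$ of the logic in question.

\begin{lemma}\label{lem:transfer}
Let $j:V\to M$ be $(\kappa,\lambda)$-tight and let $\cL$ be $(n,\kappa)$-bounded. Suppose that $\cB\in M$ is a $j(\tau)$-structure and $M\models$ ``$\cB\models j(\varphi)$''. Then $\cB^j\models\varphi$ in each of the following cases, where $|B|$ is computed in $V$:
\begin{enumerate}
\item[(a)] $\varphi\in\cL[\tau]$ and $|B|<\lambda$.
\item[(b)] $\varphi\in\Sm_\kappa(\cL)[\tau]$ and $|B|\leq\lambda$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (a), take $\sigma$, $f$, and $K$ as in Definition \ref{def:bounded}. The embedding fixes $\sigma$, its symbols, and the parameters defining $K$. Thus $(\cB^j)^f=\cB^{j(f)}$, and by elementarity $M\models\cB^{j(f)}\in K$. There is no injection of $\lambda$ into $B$, so $M$ contains an isomorphism from $\cB^{j(f)}$ to a structure $\cC$ whose universe is an ordinal below $\lambda$. Then $\cC\in V_\lambda$ and $M\models\cC\in K$. This $\Pi_{n+1}$ statement passes down to $V_\lambda$, because $V_\lambda\prec_{\Sigma_n}M$. It then holds in $V$, because $\lambda\in C^{(n+1)}$. Hence $(\cB^j)^f\in K$, that is, $\cB^j\models\varphi$.

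For (b), we show by induction on formulas that for all tuples $\bar b$ from $B$,
\[
M\models\text{``}\cB\models j(\varphi)(\bar b)\text{''}\quad\text{implies}\quad\cB^j\models\varphi(\bar b).
\]
As $\crit(j)=\kappa$, the image of a conjunction or disjunction of fewer than $\kappa$ formulas is the conjunction or disjunction of their images. Together with the absoluteness of well-foundedness, this shows that for basic formulas the implication is even an equivalence. The steps for conjunctions, disjunctions, and first-order quantifiers are immediate.

It remains to consider an atom $|\psi|<|\chi|\Rightarrow\varphi_0^\psi$, with $\varphi_0\in\cL[\sigma]$, whose image is true of $\bar b$ in $M$. Let $Y$ and $Z$ be the sets defined in $\cB^j$ by $\psi(x,\bar b)$ and $\chi(x,\bar b)$. By the basic case, these are also the sets defined in $M$ by $j(\psi)$ and $j(\chi)$. Suppose $0<|Y|<|Z|$. There is no injection of $Z$ into $Y$, so also $M\models 0<|Y|<|Z|$. Therefore $M\models$ ``$\cC\models j(\varphi_0)$'', where $\cC$ is the $j(\sigma)$-structure on $Y$ specified by the image of the atom. Now $|Y|<|Z|\leq\lambda$, so (a) gives $\cC^j\models\varphi_0$. By the basic case again, $\cC^j$ is the structure defined on $Y$ by the formulas $\theta_R(\bar x,\bar b)$ in $\cB^j$. So the atom is true of $\bar b$ in $\cB^j$.
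\end{proof}

\begin{proposition}\label{prop:upper}
Let $\kappa$ be $\Pi_n$-strong and let $\cL$ be $(n,\kappa)$-bounded. Then $\Sm_\kappa(\cL)$ is $U$-compact for every $\kappa$-complete ultrafilter $U$. In particular, it is $\kappa$-chain compact.
\end{proposition}
\begin{proof}
Let $U$ be over $I$ and let $\vec{\cA}=(\cA_i\colon i\in I)$ be a family of $\tau$-structures. Choose $\lambda\in C^{(n+1)}$ above $\kappa$ such that $I$ and $X=\bigcup_{i\in I}A_i$ belong to $V_\lambda$. Take $j:V\to M$ and $d$ from Lemma \ref{lem:tight}, and put $\cB=j(\vec{\cA})(d)$. Since $B\subseteq j(X)$, we have $|B|\leq\lambda$. If $\{i\colon\cA_i\models\varphi\}\in U$, then $M\models$ ``$\cB\models j(\varphi)$'', and so $\cB^j\models\varphi$ by Lemma \ref{lem:transfer}(b). The last claim follows from Lemma \ref{lem:filters}, because $\kappa$ is measurable.
\end{proof}

For the backward direction, we replace the fullness and correctness demands of Fact \ref{fact:BO} by a single sentence. Let $X$ be a non-empty transitive set and $C\subseteq X$. Call $(X,C)$ \emph{$n$-full} if for every ordinal $\alpha$,
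\[
|V_\alpha\cap X|<|X|\quad\text{implies}\quad V_\alpha\subseteq X\text{ and }C^{(n)}\cap\alpha\subseteq C.
\]
From now on, $x\lhd y$ abbreviates $\rank(x)<\rank(y)$.

\begin{lemma}\label{lem:full}
There is a sentence $\Psi_n\in\Sm(\bL^{s,n})$ whose models are exactly the copies of the structures $(X,\in,\lhd,C)$ with $(X,C)$ $n$-full. It can also be written as a sentence of $\bL^{s,n}$.
\end{lemma}
\begin{proof}
Let $\Theta_n\in\bL^{s,n}$ be the sentence
\[
\Phi^*\wedge\forall y\big(\text{``$y$ is a non-zero ordinal''}\wedge(\Phi^{(n)})^{\{x\colon x\lhd y\}}\rightarrow C(y)\big).
\]
Let $\Psi_n$ be the conjunction of the following:
\begin{enumerate}
\item[(i)] Extensionality and $\WF xy\,(x\in y)$.
\item[(ii)] $\forall x\forall y\,(x\lhd y\leftrightarrow\exists z\in y\,\forall w\in x\,(w\lhd z))$.
\item[(iii)] $\forall y\,\big(|x\lhd y|<|x=x|\Rightarrow\Theta_n^{x\lhd y}\big)$.
\end{enumerate}
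By (i), we need only consider transitive sets $X$ with the membership relation. By $\in$-induction on $y$, (ii) holds iff $\lhd$ has its intended meaning. If $y\in X$ has rank $\alpha>0$, then $x\lhd y$ defines $V_\alpha\cap X$, which is a transitive set of rank $\alpha$. It satisfies $\Theta_n$ iff it equals $V_\alpha$ and $C^{(n)}\cap\alpha\subseteq C$. If $\alpha$ is not the rank of a member of $X$, then $V_\alpha\cap X=X$. So (iii) expresses $n$-fullness. The last claim holds because well-foundedness and comparison of cardinalities are second-order expressible.
\end{proof}

For an infinite ordinal $\rho$, let $\tau_\rho$ have a predicate, also denoted by $R$, for each finitary relation $R$ on $V_\rho$. Among these predicates are $\in$, $\lhd$, and $C=C^{(n)}\cap\rho$. Restricting the relations turns every non-empty transitive $X\subseteq V_\rho$ into a $\tau_\rho$-structure. Let
\[
\Gamma_\rho=\{\Psi_n\}\cup\{\varphi\colon\varphi\text{ is a first-order sentence true in all these structures}\}.
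\]
We identify models of $\Gamma_\rho$ with their transitive collapses. Let $\Lambda_n$ be the proper class of limit points of $C^{(n)}$ of uncountable cofinality.

The next lemma will give all our lower bounds. Its proof is the usual extender construction (cf.\ \cite[Section 26]{Kan03}). As in Wilson's work \cite{Wil22}, the extender is read off from a map on relations.

\begin{lemma}\label{lem:embedding}
Let $\lambda\in\Lambda_n$ and let $\cB\models\Gamma_\rho$ with $|B|\geq\lambda$. Then there is an elementary embedding $j:V\to M$, possibly the identity, such that:
\begin{enumerate}
\item[(i)] $V_\lambda\subseteq j(V_\rho)$, and $j(R)\cap V_\lambda=R^{\cB}\cap V_\lambda$ for all $R\subseteq V_\rho$.
\item[(ii)] If $j$ has a critical point $\kappa<\lambda$, then $\sup_{m<\omega}j^m(\kappa)\geq\lambda$, and $\kappa$ is $\gamma$-$\Pi_n$-strong for all $\gamma<\lambda$.
\end{enumerate}
\end{lemma}
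\begin{proof}
For $\alpha<\lambda$ we have $|V_\alpha\cap B|<\lambda\leq|B|$. So $\Psi_n$ gives $V_\lambda\subseteq B$ and $C^{(n)}\cap\lambda\subseteq C^{\cB}$.

The map $R\mapsto R^{\cB}$ preserves Boolean operations and the equality relation, and it commutes with permuting, identifying, and adding variables. Indeed, each instance of these claims is a universal sentence in $\Gamma_\rho$. So for each non-empty tuple $\bar a=(a_1,\dots,a_k)$ from $V_\lambda$,
\[
U_{\bar a}=\{R\subseteq(V_\rho)^k\colon\bar a\in R^{\cB}\}
\]
is an ultrafilter, and these ultrafilters cohere under projections. Let $(M,E)$ be the direct limit of the corresponding ultrapowers of $V$. Its elements are classes $[f,\bar a]$ with $f:(V_\rho)^k\to V$. By \L o\'s's Theorem, $M\models\phi([f_1,\bar a_1],\dots,[f_r,\bar a_r])$ iff
\[
(\bar a_1,\dots,\bar a_r)\in\{(\bar x_1,\dots,\bar x_r)\colon\phi(f_1(\bar x_1),\dots,f_r(\bar x_r))\}^{\cB}.
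\]
Constant functions give an elementary embedding $j:V\to M$. The relation $E$ is set-like, since the predecessors of $[f,\bar a]$ are represented by functions into $\bigcup\ran(f)$. For $a\in V_\lambda$ let $\hat a=[\id,a]$. Then $M\models[f,\bar a]=j(f)(\hat a_1,\dots,\hat a_k)$, and $\hat a\mathrel{E}j(R)$ iff $a\in R^{\cB}$.

\begin{claim}
The map $a\mapsto\hat a$ is an isomorphism of $(V_\lambda,\in)$ onto an $E$-transitive part of $M$, and $E$ is well-founded.
\end{claim}

By \L o\'s's Theorem, the map is injective and $\hat a\mathrel{E}\hat b$ iff $a\in b$. Suppose $[f,\bar b]\mathrel{E}\hat a$. Consider the relations $R=\{(\bar y,x)\colon f(\bar y)\in x\}$ and $G=\{(\bar y,z)\colon f(\bar y)=z\}$ on $V_\rho$. The sentence
\[
\forall\bar y\,\forall x\,\big(R(\bar y,x)\rightarrow\exists z\in x\,G(\bar y,z)\big)
\]
holds in every transitive subset of $V_\rho$, and so it holds in $\cB$. As $(\bar b,a)\in R^{\cB}$, there is a $c\in a$ with $(\bar b,c)\in G^{\cB}$. This means $[f,\bar b]=\hat c$, and the first assertion follows. In particular, the natural numbers of $M$ are exactly the elements $\hat m=j(m)$ for $m<\omega$.

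Now suppose that $([f_m,\bar a_m]\colon m<\omega)$ is $E$-descending. Let $\vec f=(f_m\colon m<\omega)$ and $s=(\bar a_m\colon m<\omega)$. Since $\cof(\lambda)>\omega$, we have $s\in V_\lambda$. So $M$ can form the sequence $m\mapsto j(\vec f)(m)(\hat s(m))$, whose value at $\hat m$ is $[f_m,\bar a_m]$. This contradicts Foundation in $M$ and proves the claim.

\medskip

We may thus take $M$ to be transitive. Then $\hat a=a$ for $a\in V_\lambda$. Since the predicate for $V_\rho$ is interpreted by $B$, we obtain (i).

For (ii), Fact \ref{fact:Kunen} and $V_\lambda\subseteq M$ give $\sup_m j^m(\kappa)\geq\lambda$. Let $D=C^{(n)}\cap\lambda$. By (i), $D\subseteq j(C)\subseteq(C^{(n)})^M$, so $D\subseteq j(D)$. Also $V_\lambda\subseteq j(V_\lambda)$. Applying $j$ repeatedly, we get $D\subseteq j^m(D)$ and $V_\lambda\subseteq j^m(V_\lambda)$ for all $m\geq 1$. Each $j^m$ is an elementary embedding with critical point $\kappa$ into the transitive class $M_m=\bigcup_\alpha j^m(V_\alpha)$.

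Given $\gamma<\lambda$, pick $\beta\in D$ above $\gamma$ and $m\geq 1$ with $j^m(\kappa)>\beta$. Then $V_\beta\subseteq M_m$ and $M_m\models\beta\in C^{(n)}$. So $V_\beta$ is $\Sigma_n$-elementary in both $V$ and $M_m$. Hence $A\cap V_\beta=A^{M_m}\cap V_\beta$ for each $\Pi_n$-definable class $A$, and $j^m$ witnesses that $\kappa$ is $\gamma$-$\Pi_n$-strong.
\end{proof}

\begin{corollary}\label{cor:large}
If $\Gamma_\rho$ has arbitrarily large models, then there is a $\Pi_n$-strong cardinal $\kappa\leq\rho$.
\end{corollary}
\begin{proof}
For $\lambda\in\Lambda_n$ above $\rho$, Lemma \ref{lem:embedding} gives an embedding with $j(\rho)\geq\lambda$, and so with critical point at most $\rho$. One critical point $\kappa$ occurs for a proper class of $\lambda$, and it is $\Pi_n$-strong.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:filter}]
The forward direction follows from Proposition \ref{prop:upper} and Lemma \ref{lem:bounded}, since limit theories grow with the filter.

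For the backward direction, let $F$ be over $I$ and take $\lambda\in\Lambda_n$ with $I,\delta\in V_\lambda$. For $i\in I$, let $\cA_i$ be the $\tau_\lambda$-structure $V_\lambda$, expanded by a constant $d$ naming $i$. Each $\cA_i$ satisfies $\Gamma_\lambda$. Let $\cB$ be a transitive model of the limit theory in $\Sm_\delta(\bL^{s,n})$.

For $x\in V_\lambda$, let $e(x)$ be the unique member of $\{x\}^{\cB}$. As $\cB$ satisfies the first-order $\tau_\lambda$-theory of $V_\lambda$, the map $e:(V_\lambda,\in)\to(B,\in)$ is elementary, and $e(Y)=Y^{\cB}$ for $Y\in V_\lambda$. In particular, $|B|\geq\lambda$. Let
\[
U=\{Y\subseteq I\colon d^{\cB}\in e(Y)\}.
\]
For $Y\in F$, the sentence $Y(d)$ belongs to the limit theory. So $U$ is an ultrafilter extending $F$, and thus it is non-principal. If $e$ fixes all ordinals up to and including $\alpha$, then it commutes with intersections of $\alpha$-sequences of subsets of $I$, and so $U$ is closed under such intersections. Consequently, $e$ has a critical point $\kappa\leq|I|$, and $U$ is $\kappa$-complete. Each ordinal below $\delta$ is defined, uniformly in all transitive sets, by a formula of $\bL_{\delta,\omega}$. Therefore $\kappa\geq\delta$.

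Apply Lemma \ref{lem:embedding} to $\cB$ with $\rho=\lambda$. For $\alpha<\lambda$, we have $j(\alpha)=\alpha$ iff $\alpha\in\{\alpha\}^{\cB}$ iff $e(\alpha)=\alpha$. So $\crit(j)=\kappa$, and $\kappa$ is $\gamma$-$\Pi_n$-strong for all $\gamma<\lambda$. There is only a set of possible pairs $(U,\kappa)$. Hence one pair occurs for a proper class of $\lambda$, and it witnesses (1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:chain}]
If $\kappa$ is $\Pi_n$-strong, then $\Sm_\kappa(\bL^{s,n})$ and its sublogic $\Sm(\bL^{s,n})$ are $\kappa$-chain compact by Proposition \ref{prop:upper}. Conversely, let $\Sm_\delta(\bL^{s,n})$ be $\kappa$-chain compact. By Lemma \ref{lem:filters} and Theorem \ref{thm:filter}, $\kappa$ carries a non-principal $\eta$-complete ultrafilter for some $\Pi_n$-strong $\eta\geq\delta$. Then $\delta\leq\eta\leq\kappa$. Now take $\delta=\kappa$ and $\delta=\omega$, respectively.
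\end{proof}

Note that the backward direction uses only one sentence outside $\bL_{\delta,\omega}(\WF)$, namely $\Psi_n$. So both theorems hold for every logic between $\bL_{\delta,\omega}(\WF)$ extended by $\Psi_n$ and $\Sm_\delta(\bL^{s,n})$, for the respective value of $\delta$.

\section{Cardinality transfer in finitary sort logic}\label{sec:transfer}

We now turn to the full logic $\bL^{s,n}$. Here we replace the size restriction in the syntax by information about the sizes of models. The simplest such property involves no chains at all. It bounds the first gap in the spectrum of a theory.

\begin{definition}
The \emph{gap number} $\gap(\cL)$ of a logic $\cL$ is the smallest cardinal $\kappa$, if there is one, such that every $\cL$-theory with models of all infinite cardinalities below $\kappa$ has models of all infinite cardinalities.
\end{definition}

\begin{proposition}\label{prop:gap}
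If $\kappa$ is $\Pi_n$-strong and $\cL$ is $(n,\kappa)$-bounded, then $\gap(\cL)\leq\kappa$.
\end{proposition}
\begin{proof}
Let $T$ have models of all infinite sizes below $\kappa$, and let $\nu\geq\kappa$ be a cardinal. Take a $(\kappa,\lambda)$-tight $j:V\to M$ with $\lambda>\nu$. As $\nu<j(\kappa)$, there is a structure $\cB\in M$ with universe $\nu$ which $M$ believes to satisfy $j(T)$. By Lemma \ref{lem:transfer}(a), $\cB^j\models T$.
\end{proof}

We claim no novelty for this inequality. The statement ``no expansion of this set satisfies $T$'' can be written with a long universal quantifier and a long disjunction. So the inequality is an instance of the kind of Löwenheim-Skolem property studied in \cite{Wil24,OW26}. Our point is that this instance, which only concerns ordinary theories, already has the full strength. To show this we need $n$-full sets of all sizes.

\begin{lemma}\label{lem:sizes}
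For each infinite cardinal $\mu$ there is a transitive set $X_\mu$ of size $\mu$ such that $\mu\subseteq X_\mu\subseteq V_{\mu+1}$ and $X_\mu\models\Gamma_\rho$ for all $\rho>\mu$.
\end{lemma}
\begin{proof}
Since $\alpha\mapsto|V_\alpha|$ is continuous, there is a largest $\gamma$ with $|V_\gamma|\leq\mu$, and $\gamma\leq\mu$. Choose $Y$ of size $\mu$ with $V_\gamma\subseteq Y\subseteq V_{\gamma+1}$, and let $X_\mu=Y\cup\mu$. This set is transitive. For $\alpha\leq\gamma$ we have $V_\alpha\subseteq X_\mu$, and for $\alpha>\gamma$ we have $|V_\alpha\cap X_\mu|=\mu$. So $(X_\mu,C^{(n)}\cap X_\mu)$ is $n$-full.
\end{proof}

\begin{theorem}\label{thm:gap}
The smallest $\Pi_n$-strong cardinal is $\gap(\bL^{s,n})$. In particular, the smallest strong cardinal is $\gap(\bL^2)$.
\end{theorem}
\begin{proof}
One inequality is Proposition \ref{prop:gap}. Suppose that $\delta=\gap(\bL^{s,n})$ exists. It is uncountable, as there are unsatisfiable theories. By Lemma \ref{lem:sizes}, the $\bL^{s,n}$-theory $\Gamma_\delta$ has models of all infinite sizes below $\delta$. So it has arbitrarily large models, and Corollary \ref{cor:large} gives a $\Pi_n$-strong cardinal $\kappa\leq\delta$.
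\end{proof}

Fact \ref{fact:BO} and Theorem \ref{thm:chain} use connectives of size less than $\kappa$ to single out a $\Pi_n$-strong cardinal $\kappa$ other than the first. With two cardinals, finitary logic is enough. Fix a unary predicate $P$, and call $\cA$ a \emph{$(\nu,\mu)$-model} if $|A|=\nu$ and $|P^{\cA}|=\mu$.

\begin{theorem}\label{thm:two}
The following are equivalent for every infinite cardinal $\kappa$ and $n\geq 1$:
\begin{enumerate}
\item[(1)] $\kappa$ is $\Pi_n$-strong.
\item[(2)] Let $T=\bigcup_{\alpha<\kappa}T_\alpha$ be an increasing union of $\bL^{s,n}$-theories such that $T_\alpha$ has an $(\aleph_\beta,\aleph_\alpha)$-model whenever $\alpha\leq\beta<\kappa$. Then $T$ has an $(\aleph_\beta,\aleph_\kappa)$-model for every $\beta\geq\kappa$.
\end{enumerate}
\end{theorem}
\begin{proof}
For the forward direction, let $\beta\geq\kappa$ and take a $(\kappa,\lambda)$-tight $j:V\to M$ with $\lambda>\beta$. Then $\aleph_\beta<\lambda$, and $M$ computes $\aleph_\beta$ and $\aleph_\kappa$ correctly. Let $(T^*_\alpha\colon\alpha<j(\kappa))$ be the image of the given chain. As $\kappa\leq\beta<j(\kappa)$, in $M$ there is an $(\aleph_\beta,\aleph_\kappa)$-model $\cB$ of $T^*_\kappa$. This theory contains $j(\varphi)$ for each $\varphi\in T$. By Lemma \ref{lem:transfer}(a), $\cB^j$ is an $(\aleph_\beta,\aleph_\kappa)$-model of $T$.

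\medskip

For the backward direction, let $\rho=\aleph_\kappa$. For $\alpha<\kappa$, let $T_\alpha$ consist of:
\begin{enumerate}
\item[(i)] The theory $\Gamma_\rho$.
\item[(ii)] The second-order sentence ``$P$ is a transitive collection of ordinals which is not equinumerous with any of its members''.
\item[(iii)] The sentences $\exists x\,(P(x)\wedge\{\xi\}(x))$ for $\xi<\aleph_\alpha$.
\end{enumerate}
If $\alpha\leq\beta<\kappa$, then $X_{\aleph_\beta}$, with $P$ interpreted by $\aleph_\alpha$, is an $(\aleph_\beta,\aleph_\alpha)$-model of $T_\alpha$. So for each $\lambda\in\Lambda_n$ above $\rho$, the union $T$ has a transitive $(\lambda,\rho)$-model $\cB$. By (ii), $P^{\cB}$ is a cardinal, and thus $P^{\cB}=\rho$.

Take $j$ from Lemma \ref{lem:embedding}. As $j(\rho)\geq\lambda$, it has a critical point $\eta\leq\rho$. For $\xi<\rho$, (iii) gives an ordinal $x<\rho$ in $\{\xi\}^{\cB}\cap V_\lambda\subseteq\{j(\xi)\}$. So $j(\xi)<\rho$. If $\eta<\rho$, then $\sup_m j^m(\eta)\leq\rho<\lambda$, contradicting Lemma \ref{lem:embedding}(ii). Hence $\eta=\rho$. Since $\lambda$ was arbitrarily large, $\rho$ is $\Pi_n$-strong. In particular, it is regular, so $\rho=\cof(\aleph_\kappa)\leq\kappa\leq\rho$.
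\end{proof}

Chain compactness for models of a prescribed type, measured by ranks, was introduced by Osinski \cite{Osi26} to characterize much larger cardinals. In his principles the type is the same in the hypothesis and in the conclusion.

\section{Upward LST numbers and weak Vopěnka's Principle}\label{sec:ULST}

\begin{definition}[Galeotti, Khomskii \& Väänänen \cite{GKV25}]
The cardinal $\ULST(\cL)$ is the least $\kappa$, if there is one, such that every model of size at least $\kappa$ of an $\cL$-sentence $\varphi$ has arbitrarily large superstructures satisfying $\varphi$.
\end{definition}

The ULST number of $\bL(\WF)$ is the first measurable cardinal (cf.\ \cite{GO25}), and that of $\bL^{s,n}$ is the first $C^{(n)}$-extendible cardinal (cf.\ \cite{BO25,GO25}). Those proofs use truth predicates to turn superstructures into elementary extensions. We follow the same plan, but use Gödel operations, as $\Delta_0$-elementarity is enough for us.

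\begin{proposition}\label{prop:ULST}
If $\kappa$ is $\Pi_n$-strong and $\cL$ is $(n,\kappa)$-bounded, then $\ULST(\Sm_\kappa(\cL))\leq\kappa$.
\end{proposition}
\begin{proof}
Let $|A|\geq\kappa$, and take a $(\kappa,\lambda)$-tight $j$ with $A\in V_\lambda$. Then $\lambda\leq|j(\kappa)|\leq|j(A)|\leq\lambda$. The map $j\upharpoonright A$ embeds $\cA$ into $j(\cA)^j$. By Lemma \ref{lem:transfer}(b), the latter structure satisfies every $\Sm_\kappa(\cL)$-sentence true in $\cA$. Here $\lambda$ can be arbitrarily large.
\end{proof}

\begin{theorem}\label{thm:ULST}
The smallest $\Pi_n$-strong cardinal is $\ULST(\Sm(\bL^{s,n}))$.
\end{theorem}
\begin{proof}
By Proposition \ref{prop:ULST} and Corollary \ref{cor:large}, it suffices to show that $\Gamma_\delta$ has arbitrarily large models whenever $\delta$ is an infinite cardinal with $\delta\geq\ULST(\Sm(\bL^{s,n}))$.

Let $H=H_{|V_\delta|^+}$. This transitive set contains all finitary relations on $V_\delta$ and is closed under the Gödel operations $G_1,\dots,G_{10}$ (cf.\ \cite[Chapter 13]{Jec03}). Fix an injection $g:H\to\cP(V_\delta)$, and consider the structure
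\[
\mathcal H=(H,\in,G_1,\dots,G_{10},g,v,r,c).
\]
Here the constants $v$, $r$, and $c$ name $V_\delta$, the restriction of $\lhd$ to $V_\delta$, and $C^{(n)}\cap\delta$. The structure satisfies the conjunction of the following sentences of $\Sm(\bL^{s,n})$:
\begin{enumerate}
\item[(i)] ``$\in$ is well-founded and extensional.''
\item[(ii)] ``Each $G_i$ satisfies its $\Delta_0$ definition.''
\item[(iii)] ``$g$ is injective and all its values are subsets of $v$.''
\item[(iv)] The relativization of $\Psi_n$ to the members of $v$, with $r$ and $c$ interpreting $\lhd$ and $C$.
\end{enumerate}
In (iv), the formula $x\in v$ replaces $x=x$ in the small-set atom.

Given a cardinal $\lambda$, take a superstructure of size greater than $2^\lambda$ which satisfies this conjunction. Let $N$ be its transitive collapse and $e:H\to N$ the resulting embedding. By (ii), $e$ commutes with the actual Gödel operations. By Gödel's Normal Form Theorem \cite[Theorem 13.4]{Jec03}, for each $\Delta_0$ formula $\phi$ there is a composition $G$ of these operations such that
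\[
\phi(a_1,\dots,a_k)\quad\text{iff}\quad(a_1,\dots,a_k)\in G(\{a_1\},\dots,\{a_k\}).
\]
Since pairing is one of the operations, $e$ is $\Delta_0$-elementary.

Let $\cB$ be the $\tau_\delta$-structure with universe $e(V_\delta)$ and $R^{\cB}=e(R)$. Each first-order statement about the $\tau_\delta$-structure $V_\delta$ is $\Delta_0$ in $V_\delta$ and finitely many relations. So $\cB$ satisfies the first-order part of $\Gamma_\delta$. It satisfies $\Psi_n$ by (iv). Finally, (iii) gives $2^\lambda<|N|\leq 2^{|B|}$, so $|B|>\lambda$.
\end{proof}

By Fact \ref{fact:BW}, the existence of a chain compactness cardinal for $\Sm(\bL^{s,n})$, of $\ULST(\Sm(\bL^{s,n}))$, and of $\gap(\bL^{s,n})$ are thus each equivalent to $\WVP(\Pi_n)$. We also get the global statement.

\begin{corollary}\label{cor:WVP}
The following schemas are equivalent:
\begin{enumerate}
\item[(1)] $\WVP$.
\item[(2)] For every logic $\cL$, the logic $\Sm(\cL)$ is $\kappa$-chain compact for some $\kappa$.
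\item[(3)] For every logic $\cL$, the logic $\Sm(\cL)$ has a ULST number.
\item[(4)] Every logic has a gap number.
\end{enumerate}
\end{corollary}
\begin{proof}
Assume WVP and let $\cL$ be a logic. By Lemma \ref{lem:bounded} and Fact \ref{fact:BW}, $\cL$ is $(n,\kappa)$-bounded for some $n$ and some $\Pi_n$-strong $\kappa$. Propositions \ref{prop:upper}, \ref{prop:ULST}, and \ref{prop:gap} give (2), (3), and (4). Conversely, by Theorems \ref{thm:chain}, \ref{thm:ULST}, and \ref{thm:gap}, each of these schemas yields a $\Pi_n$-strong cardinal for every $n$.
\end{proof}

\section{Compactness numbers and the role of negation}\label{sec:comp}

Theorem \ref{thm:filter} and Lemma \ref{lem:filters}(ii) immediately determine the compactness number of the small-set logics.

\begin{corollary}
If $\comp(\Sm(\bL^{s,n}))$ exists, then there is a $\Pi_n$-strong cardinal. If $\eta$ is the smallest $\Pi_n$-strong cardinal, then $\comp(\Sm(\bL^{s,n}))$ is the smallest $\eta$-strongly compact cardinal.
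\end{corollary}

One might hope that another logic has the first $\Pi_n$-strong cardinal as its compactness number. We will show that this cannot be proved for any logic which can speak about definable families of structures. The argument is in the spirit of the analysis of compactness by Makowsky and Shelah \cite{MS83}. We give a direct proof, which does not need negation.

For a language $\tau$, let $\tau^+$ have a binary predicate $D$ and, for each symbol of $\tau$, a predicate with one more place than the relation or graph interpreting that symbol. Given a $\tau^+$-structure and an element $a$, fix $a$ in the first place of all predicates and restrict them to $\{b\colon D(a,b)\}$. We call the result the \emph{fibre} over $a$.

\begin{definition}
A logic $\cL$ is \emph{closed under fibres} if it contains first-order logic and, for each $\varphi\in\cL[\tau]$ and each new unary predicate $I$, there is a sentence $\varphi^I\in\cL[\tau^+\cup\{I\}]$ with the following property. A structure whose fibres over the members of $I$ are $\tau$-structures satisfies $\varphi^I$ iff all these fibres satisfy $\varphi$.
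\end{definition}

The usual logics have this property, by relativizing with a parameter and quantifying over it. For the same reason, so does every $\Sm_\delta(\cL)$.

\begin{theorem}\label{thm:square}
If $\cL$ is closed under fibres and $\kappa=\comp(\cL)$ is uncountable, then Jensen's principle $\square_\nu$ fails for every cardinal $\nu\geq\kappa$.
\end{theorem}
\begin{proof}
Let $T\subseteq\cL[\tau]$ be a finitely satisfiable but unsatisfiable theory of least size. All smaller subsets of $T$ are satisfiable, so $|T|<\kappa$. With $\mu=\cof(|T|)$, write $T=\bigcup_{i<\mu}T_i$ as an increasing union of satisfiable theories.

Suppose that $\square_\nu$ holds, where $\nu\geq\kappa$. By a standard consequence of $\square_\nu$, there is a non-reflecting stationary set $S\subseteq\{\alpha<\nu^+\colon\cof(\alpha)=\mu\}$. For $\alpha\in S$, fix an increasing cofinal map $\ell_\alpha:\mu\to\alpha$. We recall the usual argument for the following claim.

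\begin{claim}
For all $\beta<\gamma<\nu^+$ there is an $f:S\cap(\beta,\gamma]\to\mu$ such that the tails $\{\ell_\alpha(i)\colon f(\alpha)\leq i<\mu\}$ are pairwise disjoint and lie above $\beta$.
\end{claim}

We use induction on $\gamma$, and the successor step is trivial. For limit $\gamma$, choose a club in $\gamma$ with least element $\beta$ whose other elements avoid $S$. Apply the induction hypothesis between each two successive elements of the club. This handles all $\alpha\in S\cap(\beta,\gamma)$. If $\gamma\in S$, note that $\ran(\ell_\gamma)\cap\alpha$ has size less than $\mu$ for each such $\alpha$, and is therefore bounded in $\alpha$. So we can shorten the chosen tails to avoid $\ran(\ell_\gamma)$, and add any tail of $\ell_\gamma$ above $\beta$. This proves the claim.

\medskip

Take new unary predicates $I_i$ for $i<\mu$ and constants $c_\alpha$ for $\alpha\in S$. Let $\Sigma$ consist of:
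\begin{enumerate}
\item[(i)] First-order sentences saying that the fibres over members of each $I_i$ are $\tau$-structures.
\item[(ii)] The sentences $\varphi^{I_i}$ for $i<\mu$ and $\varphi\in T_i$.
\item[(iii)] The sentences $I_i(c_\alpha)\vee I_k(c_\beta)$, whenever $\alpha\neq\beta$ and $\ell_\alpha(i)=\ell_\beta(k)$.
\end{enumerate}
A subset of $\Sigma$ of size at most $\nu$ only mentions constants $c_\alpha$ with $\alpha$ below some $\gamma<\nu^+$. Take $f$ from the claim for the interval $(0,\gamma]$. Form a structure containing $\mu$ whose fibre over $a<\mu$ is a model of $T_a$. Interpret $I_i$ by $\{a\colon i<a<\mu\}$ and $c_\alpha$ by $f(\alpha)$. This satisfies (i) and (ii). It satisfies the relevant part of (iii), because $\ell_\alpha(i)=\ell_\beta(k)$ implies $i<f(\alpha)$ or $k<f(\beta)$.

So $\Sigma$ is ${<}\kappa$-satisfiable and has a model. For each $\alpha\in S$ there is an $i_\alpha<\mu$ such that $I_{i_\alpha}(c_\alpha)$ fails in it, as otherwise the fibre over $c_\alpha$ would satisfy $T$. By (iii), the regressive function $\alpha\mapsto\ell_\alpha(i_\alpha)$ is injective on $S$. This contradicts Fodor's Lemma.
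\end{proof}

\begin{fact}[Steel {\cite[Theorem 0.1]{Ste05}}]\label{fact:Steel}
If $\square_\nu$ fails at a singular strong limit cardinal $\nu$, then the Axiom of Determinacy holds in $L(\mathbb R)$.
\end{fact}

\begin{corollary}
If $\ZFC+\WVP$ is consistent, then it has a model in which no logic closed under fibres has an uncountable compactness number.
\end{corollary}
\begin{proof}
By Theorem \ref{thm:square} and Fact \ref{fact:Steel}, the existence of such a logic implies determinacy in $L(\mathbb R)$. By a theorem of Woodin (cf.\ \cite{KW10}), there is then an inner model of $\ZFC$ with a Woodin cardinal $\delta$. Its $V_\delta$ satisfies $\ZFC+\WVP$ (cf.\ \cite{Wil22}), so $\mathrm{Con}(\ZFC+\WVP)$ holds. By the Second Incompleteness Theorem, $\ZFC+\WVP$ has a model in which this consistency statement fails.
\end{proof}

We finally check that Theorem \ref{thm:chain} needs each of the three features of Definition \ref{def:small}: positivity, the size restriction, and the quantifier $\WF$.

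\begin{proposition}\label{prop:sharp}\
\begin{enumerate}
\item[(a)] Extend $\Sm(\bL^{s,n})$ by the negations of its sentences, or by atoms without the condition $|Y|<|Z|$. If the resulting logic is $\mu$-chain compact, then there is a $C^{(n)}$-extendible cardinal $\kappa\leq\mu$.
\item[(b)] If only first-order formulas are admitted as basic formulas of $\Sm(\bL^{s,n})$, then the resulting logic has compactness number $\omega$.
\end{enumerate}
\end{proposition}
\begin{proof}
For (a), run the backward direction of Theorem \ref{thm:filter} in the larger logic, with the co-bounded filter over $\mu$. For each large $\lambda\in\Lambda_n$, we get an elementary $e:V_\lambda\to B$ with critical point $\kappa\leq\mu$. Let $\alpha\in C^{(n)}$ with $\kappa<\alpha<\lambda$, and let $\psi$ be the predicate for the set $V_\alpha$. The structure $V_\lambda$ satisfies both
\[
\neg\big(|\psi|<|x=x|\Rightarrow(\neg\Phi^{(n)})^{\psi}\big)\qquad\text{and}\qquad(\Phi^{(n)})^{\psi}.
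\]
One of these sentences belongs to the logic, and so holds in $\cB$. In either case, the transitive set $e(V_\alpha)$ satisfies $\Phi^{(n)}$. So it is $V_\beta$ for some $\beta\in C^{(n)}$, and $e$ restricts to an elementary embedding $V_\alpha\to V_\beta$. One $\kappa$ occurs for a proper class of $\lambda$, and it is $C^{(n)}$-extendible.

For (b), let $T$ be finitely satisfiable. Replace each atom $|\psi|<|\chi|\Rightarrow\varphi^\psi$ by a new predicate $W(\bar z)$. For each $m\geq 1$, add a first-order sentence saying that whenever $W(\bar z)$ holds and $|\psi|=m<|\chi|$, the structure defined on $\psi$ is isomorphic to one of the finitely many models of $\varphi$ with universe $m$. The resulting first-order theory is finitely satisfiable. By compactness and an elementary chain argument, it has a model in which all infinite definable sets have the same size. In this model each $W$ implies the atom it replaced. As atoms only occur positively, the model satisfies $T$.
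\end{proof}

This leaves open whether a logic of a quite different shape could keep negation.

\begin{question}
Is there a sublogic of $\bL^2$, closed under negation and under fibres, whose first chain compactness cardinal is provably the first strong cardinal?
\end{question}

\end{document}
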